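# Sharp degrees and thresholds for the syzygies of parametrized numerical semigroups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kerstetter and O'Neill proved that minimal presentations are eventually periodic in a family of numerical semigroups with linear generators. Bogart, Goodrick and Woods proved that all Betti numbers are eventually quasi-polynomial in a family with polynomial generators. We determine the largest possible degree of these quasi-polynomials, for every number of generators and every homological degree. To do so we show that the largest $i$-th Betti number in embedding dimension $k\ge4$ and multiplicity $m$ has order exactly $m^{1-1/(k-2)}$. This proves a conjecture of Moscariello and Sammartano on the type. For linear families we describe the whole minimal free resolution, with an explicit period and a threshold that is optimal for shifted families of each width at least 3.

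## 1. Introduction

Fix a field $K$. For positive integers $a_1,\dots,a_k$, let $S=\langle a_1,\dots,a_k\rangle$ and $R=K[x_1,\dots,x_k]$, and put
$$\beta_i(S)=\dim_K\operatorname{Tor}^R_i(K[S],K).$$
As in [BGW], Betti numbers refer to the given list of generators, which need not be minimal or coprime. The number $\beta_1$ is the size of a minimal presentation, and $\beta_{k-1}$ is the type. Throughout,
$$m=\min_j a_j,\qquad M=\max_j a_j,\qquad h=\lfloor k/2\rfloor .$$

A *polynomial family* is $P_n=\langle f_1(n),\dots,f_k(n)\rangle$, where the $f_j\in\mathbb Z[n]$ are nonconstant and have positive leading coefficients. We write $d=\min_j\deg f_j$ and $D=\max_j\deg f_j$.

### Known results

**Linear families.** Let $f_j=w_jn+r_j$, ordered by increasing $r_j/w_j$ and normalized so that $0\le r_1<w_1$. Put $W=\max w_j$ and $V=\max r_j$. Kerstetter and O'Neill [KO, Theorems 4.3 and 5.8] show that minimal presentations repeat with period $w_1r_k-w_kr_1$ for $n>w_1^2WV^2$. They treat the Frobenius number, genus and type when $w_1=1$.

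For *shifted families* $\langle n,n+r_2,\dots,n+r_k\rangle$ of width $r=r_k$, Vu [Vu] proved that all Betti numbers are eventually $r$-periodic. His threshold involves the regularity of an auxiliary ideal, and one step of his argument was sharpened in [GGG]. The threshold $n>r^2$ is known for $\beta_1$ [C+] and for the type [OP].

**Polynomial families.** Bogart, Goodrick and Woods [BGW, Theorem 1.5] proved that each $\beta_i(P_n)$ agrees with a quasi-polynomial for large $n$. They bound its degree by $\sum_j\deg f_j$, and by $d$ when $i=1$. Extending an example of Bresinsky [Br], they give families with $k=4$ and $d=D$ even in which $\beta_1$ has degree at least $d/2$. They note that no sharp bound was known beyond the linear case, even for $\beta_1$.

**Bounds by the multiplicity.** For fixed $k$, the bounds of Elias–Robbiano–Valla [ERV] and Valla [Va] on the Betti numbers of Cohen–Macaulay rings have order $m^{1-1/(k-1)}$. Combined with [BGW], they give the degree bound $d-\lceil d/(k-1)\rceil$.

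Moscariello and Sammartano [MS1] proved that numerical semigroups do not attain the bound for $\beta_1$ when $m$ is large. They conjectured the same for the type [MS1, Conjecture 5.3], and this is listed as open in the 2026 update of [MS2]. For $k=4$, the value $\beta_1=\lfloor2+2\sqrt m\rfloor$ is attained and is conjectured to be maximal [E+]. See [Ch] for recent work on that case.

### New results

**Theorem A.** *Let $k\ge4$ and $1\le i\le k-1$. In every polynomial family, the eventual quasi-polynomial $\beta_i(P_n)$ satisfies*
$$\deg\beta_i(P_n)\le d-\Big\lceil\frac d{k-2}\Big\rceil\qquad\text{and}\qquad \deg\beta_i(P_n)\le D-\Big\lceil\frac D{\lfloor k/2\rfloor}\Big\rceil .$$
*For every $k\ge4$ and $d\ge1$, some family attains the first bound for all $i$ at once. For every $k\ge4$ and $D\ge1$, some family with all generators of degree $D$ attains the second bound for all $i$ at once.*

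The eventual periodicity of $\beta_1$ in [KO] is the case $D=i=1$. For generators of equal degree, the examples of [BGW] are extremal when $k=4$, but more generators allow faster growth. For instance, six cubic generators can have quadratically many relations.

Theorem A rests on a result about individual semigroups.

**Theorem B.** *For each $k\ge4$ there are constants $c_k,C_k>0$ such that the following hold for $1\le i\le k-1$.*

1. *Every $S$ satisfies $\beta_i(S)\le C_k\,m^{1-1/(k-2)}$. For every sufficiently large $m$, some numerical semigroup of embedding dimension $k$ and multiplicity $m$ has $\beta_i\ge c_k\,m^{1-1/(k-2)}$ for all such $i$.*
2. *Every $S$ satisfies $\beta_i(S)\le C_kM^{1-1/h}$ if $k$ is even, and $\beta_i(S)\le C_kM^{1-1/h}(\log 2M)^{1/h}$ if $k$ is odd. For every sufficiently large $M$, some numerical semigroup of embedding dimension $k$ with generators at most $M$ has $\beta_i\ge c_kM^{1-1/h}$ for all such $i$.*

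The case $i=k-1$ of part 1 proves [MS1, Conjecture 5.3], with a saving of a power of $m$.

For linear families we obtain an exact description. Let $k\ge3$ and $a_i(n)=w_in+r_i$, where $w_i\ge1$ and $r_i$ are integers and $r_1/w_1\le\dots\le r_k/w_k$. Put
$$d_{ij}=w_ir_j-w_jr_i,\qquad p=d_{1k},\qquad g=\gcd_{i<j}d_{ij}.$$
We assume $p>0$, since otherwise the members of the family differ only by scaling.

**Theorem C.** *Suppose that $n$ satisfies*
$$a_1(n)>\Big(\frac pg-1\Big)\max_{1<i<k}d_{1i},\qquad a_k(n)>\Big(\frac pg-1\Big)\max_{1<i<k}d_{ik}.\tag{$\ast$}$$
*Let $e=g/\gcd(a_1(n),\dots,a_k(n))$. There are complexes $\mathbf F,\mathbf G$ of free $R$-modules and chain maps $\varphi,\psi:\mathbf G\to\mathbf F$ such that, for every integer $t\ge0$, the minimal free resolution of $K[P_{n+tp}]$ is the mapping cone of*
$$x_1^{\,1+etw_k}\,\varphi-x_k^{\,1+etw_1}\,\psi .$$
*In particular, $\beta_i(P_{n+tp})=\beta_i(P_n)$ for all $i$ and all $t\ge 0$.*

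*In a shifted family of width $r$, condition $(\ast)$ holds whenever $n>(r-1)^2$. For every $r\ge3$, some shifted family of width $r$ has $\beta_1(P_n)\ne\beta_1(P_{n+r})$ at $n=(r-1)^2$.*

In the normalization of [KO] we have $p\le w_1V$, $d_{1i}\le w_1V$ and $d_{ik}\le WV$. So $(\ast)$ holds for $n\ge w_1WV^2/w_k$, which improves their threshold by a factor $w_1w_k$. In their Example 5.3, with $w=(3,4,6,9)$ and $(r_i)=(1,2,4,6)$, condition $(\ast)$ says $n\ge16$, whereas their theorem requires $n>2916$. Corollary 6 derives the behaviour of the pseudo-Frobenius numbers and the genus from Theorem C, without assuming $w_1=1$.

We do not optimize the constants in Theorem B, so the exact conjecture of [E+] is not settled here. We also do not know whether the logarithm for odd $k$ is needed. It has no effect on Theorem A.

### Divisor complexes

For $F\subseteq\{1,\dots,k\}$ put $a_F=\sum_{j\in F}a_j$. For $s\in S$, let $\Delta_s$ be the simplicial complex $\{F: s-a_F\in S\}$. By [BH, Proposition 1.1],
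$$\beta_i(S)=\sum_{s\in S}\beta_{i,s},\qquad \beta_{i,s}=\dim_K\widetilde H_{i-1}(\Delta_s;K).\tag{1}$$

## 2. The upper bounds in Theorem B

Let $\mathrm{Ap}_j=\{s\in S:s-a_j\notin S\}$ be the Apéry set of $a_j$. Two facts are immediate from the definition.

- **(A1)** Distinct elements of $\mathrm{Ap}_j$ are incongruent modulo $a_j$. Hence $|\mathrm{Ap}_j|\le a_j$.
- **(A2)** If $s,s'\in S$ and $s+s'\in\mathrm{Ap}_j$, then $s\in\mathrm{Ap}_j$.

For $\mathbf t=(t_1,\dots,t_k)\in\mathbb Z^k$, put
$$X(\mathbf t)=\bigcap_{j=1}^k\,(t_j+\mathrm{Ap}_j).$$

**Lemma 1.** *We have $\sum_i\beta_i(S)\le2^{k^2}\max_{\mathbf t}|X(\mathbf t)|$.*

*Proof.* If $\Delta_s$ has nonzero reduced homology, then it is not a cone. So for each $j$ there is a face $F_j$ with $F_j\cup\{j\}\notin\Delta_s$. This says that $j\notin F_j$ and $s-a_{F_j}\in\mathrm{Ap}_j$. Thus $s\in X(a_{F_1},\dots,a_{F_k})$.

There are at most $2^{k(k-1)}$ choices of $(F_1,\dots,F_k)$. By (1), each $s$ contributes at most $2^k$ to $\sum_i\beta_i$. ∎

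Fix $\mathbf t$ such that $X=X(\mathbf t)$ is nonempty. For each $s\in X$ and each $j$, fix a factorization
$$s-t_j=\sum_{l=1}^k u_{jl}(s)\,a_l,\qquad u_{jl}(s)\in\mathbb Z_{\ge0}.$$
Necessarily $u_{jj}=0$. Put $U_{jl}=u_{jl}+1$. The matrix $(u_{jl})$ is a variant of Moscariello's row-factorization matrix [Mo]. Both upper bounds come from the following injection.

**Lemma 2.** *Let $j,i,l$ be distinct. Consider the integer triples $(s,\alpha,\gamma)$ with*
$$s\in X,\qquad 0\le\alpha\le u_{ji}(s),\qquad 0\le\gamma\le\min\{u_{jl}(s),u_{il}(s)\}.$$
*On these triples, the map $\Theta(s,\alpha,\gamma)=s-t_j-\alpha a_i-\gamma a_l$ is injective and takes values in $\mathrm{Ap}_j$.*

*Proof.* The values lie in $\mathrm{Ap}_j$ by (A2). We recover the triple from its image.

Since $\gamma\le u_{il}(s)$, (A2) gives $s-\gamma a_l\in t_i+\mathrm{Ap}_i$. The image determines $s-\gamma a_l$ modulo $a_i$. By (A1) it therefore determines $s-\gamma a_l$ itself, and hence $\alpha$.

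We now know $s$ modulo $a_l$. Since $s\in t_l+\mathrm{Ap}_l$, (A1) determines $s$, and hence $\gamma$. ∎

Counting the triples gives, for all distinct $j,i,l$,
$$\sum_{s\in X}U_{ji}(s)\min\{U_{jl}(s),U_{il}(s)\}\le a_j.\tag{2}$$
If $U_{jl}(s)\le U_{il}(s)$, then $(s,u_{ji}(s),u_{jl}(s))$ is one of the triples, and its image is $\sum_{\nu\ne j,i,l}u_{j\nu}(s)a_\nu$. This gives a reconstruction rule.

> **(R)** For distinct $j,i,l$, an element of $\{s\in X: U_{jl}(s)\le U_{il}(s)\}$ is determined by the $k-3$ positive integers $U_{j\nu}(s)$ with $\nu\notin\{j,i,l\}$.

### The bound in terms of $m$

Assume $a_1=m$, and put $\lambda=2km/|X|$. By (2), $\sum_sU_{1i}(s)\le m$ for each $i\ne1$. So for each such $i$, at most $|X|/(2k)$ elements have $U_{1i}>\lambda$. Hence at least $|X|/2$ elements satisfy $U_{1i}\le\lambda$ for all $i\ne1$. We count these elements in two groups.

- Suppose $U_{1l}\le U_{2l}$ for some $l\ge3$. For each $l$, rule (R) for $(1,2,l)$ shows that there are at most $\lambda^{k-3}$ such elements.
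- Otherwise $U_{2l}<U_{1l}\le\lambda$ for all $l\ge3$. Rule (R) for $(2,1,3)$ shows that there are at most $\lambda^{k-3}$ such elements.

Thus $|X|/2\le(k-1)(2km/|X|)^{k-3}$, which gives
$$|X|\le 2k\,m^{1-1/(k-2)}.$$
With Lemma 1, this proves the upper bound in Theorem B(1).

### The bound in terms of $M$

Now put $\lambda=2k^3M/|X|$. Call $s\in X$ *good* if
$$U_{ji}\min\{U_{jl},U_{il}\}\le\lambda\quad\text{for all distinct }j,i,l.$$
By (2), at least half of the elements of $X$ are good.

Let $s$ be good. Choose $j\ne i$ with $U_{ji}$ maximal, and let $T\in\{1,2,4,\dots\}$ satisfy $T\le U_{ji}<2T$. Then $T\le\lambda$, all entries of $U$ are less than $2T$, and
$$\min\{U_{jl},U_{il}\}\le\lambda/T\qquad\text{for all } l\notin\{i,j\}.$$
These three statements are symmetric in $i$ and $j$. So, after possibly exchanging $i$ and $j$, there is a set $Z$ of $\lceil(k-2)/2\rceil=k-1-h$ indices outside $\{i,j\}$ such that
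$$U_{jl}\le U_{il}\quad\text{and}\quad U_{jl}\le\lambda/T\qquad\text{for all }l\in Z.$$

Fix the data $(T,j,i,Z)$ and apply (R) with $l=\min Z$. The element $s$ is determined by $k-3$ entries of row $j$. Of these, $k-2-h$ are at most $\lambda/T$, and the other $h-1$ are less than $2T$. There are at most $k^22^k$ choices of $(j,i,Z)$. Summing over powers of two,
$$\frac{|X|}2\le k^22^k\sum_{T\le\lambda}(\lambda/T)^{k-2-h}(2T)^{h-1}.$$

If $k=2h$, the sum is $2^{h-1}\lambda^{h-2}\sum T\le2^h\lambda^{h-1}$. If $k=2h+1$, it is at most $2^{h-1}\lambda^{h-1}(1+\log_2\lambda)$.

Substitute $\lambda=2k^3M/|X|$, and use $\lambda\le2k^3M$ inside the logarithm. We get $|X|^h=O_k(M^{h-1})$ for even $k$, and $|X|^h=O_k(M^{h-1}\log2M)$ for odd $k$. With Lemma 1, this proves the upper bound in Theorem B(2).

## 3. Semigroups with many syzygies

As in Bresinsky's example [Br], the generators will form two clusters. For a finite set $E$ of integers, $\sum E$ denotes the sum of its elements.

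**Proposition 3.** *Let $k\ge4$ and $L\ge2$ be integers, and let $N$ be a positive multiple of $L$. Put $\ell=2kL$, and let $\ell'>\ell$ be coprime to $\ell$. Let $B\ge20k^2LN$ be an integer, and put*
$$A=\lceil\ell'B/\ell\rceil,\qquad\rho=\ell A-\ell'B\in[0,\ell).$$
*Let $E,E'\subset\mathbb Z_{\ge0}$ both contain $0$ and $1$, with $|E|+|E'|=k$. Assume:*

- **(H1)** *$\sum E+\sum E'\le3N$ and $\ell\max E+\ell'\max E'\le8kN$.*
- **(H2)** *With repetitions allowed, every integer in $[0,4N)$ is a sum of $\ell-k$ elements of $E$, and every integer in $[0,4N+\rho)$ is a sum of $\ell'-k$ elements of $E'$.*

*Then $(A+E)\cup(B+E')$ generates a numerical semigroup $S$ of embedding dimension $k$ and multiplicity $B$, and*
$$\beta_i(S)\ge\binom{k-2}{i-1}N\qquad(1\le i\le k-1).$$

*Proof.* **Step 1: there are no short relations between $A$ and $B$.** We claim that for integers $u,v$,
$$|u|<\ell\ \text{ and }\ |uA+vB|\le8kN\quad\Longrightarrow\quad u=v=0.\tag{3}$$
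Indeed, $B(u\ell'+v\ell)=\ell(uA+vB)-u\rho$. The right side has absolute value less than $8kN\ell+\ell^2\le20k^2LN\le B$. So $u\ell'+v\ell=0$. Then $\ell\mid u$, which forces $u=v=0$.

**Step 2: the generators are minimal.** Suppose $s<\ell'B$ is a sum of $u$ elements of $A+E$ and $v$ elements of $B+E'$. Since $\ell'B\le\ell A$, we have $u<\ell$ and $v<\ell'$. By (H1),
$$s=uA+vB+z'\quad\text{with}\quad 0\le u<\ell,\quad v\ge0,\quad0\le z'\le8kN.\tag{4}$$
By (3), the pair $(u,v)$ depends only on $s$.

Each listed generator is at most $A+8kN<2A\le\ell(A-1)<\ell'B$, so this applies to it. Hence the two clusters are disjoint, and no generator is a sum of two or more generators. The smallest generator is $B$. Since $B+1\in S$, the semigroup is numerical.

**Step 3: membership.** For integers $x,y,z$ with $|x|,|y|\le k$ and $0\le z<4N$, put
$$\sigma(x,y,z)=(\ell+x)A+yB+z=xA+(\ell'+y)B+z+\rho .$$
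We claim that
$$\sigma(x,y,z)\in S\iff x\ge0\ \text{ or }\ y\ge0.\tag{5}$$
If $y\ge0$, use the first expression. By (H2), padding with zeros, $z$ is a sum of $\ell+x$ elements of $E$, so $\sigma(x,y,z)\in S$. If $x\ge0$, use the second expression and $E'$ in the same way.

If $x,y<0$, then $\sigma(x,y,z)<\ell'B$, because $z+\rho<B$. If this number were in $S$, then (4) would give
$$(\ell+x-u)A+(y-v)B=z'-z.$$
Here $|\ell+x-u|<\ell$ and $|z'-z|\le8kN$. So (3) gives $y=v\ge0$, a contradiction.

**Step 4: homology.** Let $s=\sigma(x,y,z)$ with
$$0\le x<|E|,\qquad0\le y<|E'|,\qquad3N\le z<4N.$$
By (3), different triples give different elements $s$. Identify the vertex set of $\Delta_s$ with $E\sqcup E'$. Subtracting from $s$ the generators indexed by $F\sqcup F'$ gives
$$\sigma\big(x-|F|,\ y-|F'|,\ z-\textstyle\sum F-\sum F'\big).$$
The last argument lies in $[0,4N)$ by (H1). By (5), $F\sqcup F'$ is a nonface exactly when $|F|>x$ and $|F'|>y$.

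Let $C$ and $C'$ be the augmented chain complexes of the full simplices on $E$ and $E'$, graded by the cardinality of faces. Both are exact. So $C/C_{\le x}$ has homology only in degree $x+1$, of dimension $\binom{|E|-1}x$, and similarly for $C'/C'_{\le y}$.

The quotient of the exact complex $C\otimes C'$ by the augmented chain complex of $\Delta_s$ is $(C/C_{\le x})\otimes(C'/C'_{\le y})$. The Künneth formula, the long exact sequence and (1) now give
$$\beta_{x+y+1,\,s}=\binom{|E|-1}{x}\binom{|E'|-1}{y}.$$
Sum over the $N$ values of $z$ and over $x+y=i-1$. Vandermonde's identity gives the stated bound. ∎

**Corollary 4.** *Let $k\ge4$, and let $b=k-3$ (case I) or $b=h-1$ (case II). Choose integers $2\le L_1\le\dots\le L_b=L$ and put $N=L_1\cdots L_b$. Let $B\ge20k^2LN$ be an integer, divisible by $\ell=2kL$ in case II. Put*
$$E=\{0,\ 1,\ L_1,\ L_1L_2,\ \dots,\ L_1\cdots L_{b-1}\},$$
*so that $|E|=b+1$. Define $E'$ and $\ell'$ as follows.*

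- *Case I: $E'=\{0,1\}$ and $\ell'=4kN+1$.*
- *Case II: $\ell'=\ell+1$, with $E'=E$ for even $k$ and $E'=E\cup\{2N/L\}$ for odd $k$.*

*Then Proposition 3 applies. In case II all generators lie in $[B,2B]$.*

*Proof.* In both cases $|E|+|E'|=k$, $\ell'>\ell$ and $\ell'\equiv1\pmod\ell$.

We have $\max E=N/L$ and $\sum E<2N/L\le N$. This gives the first inequality of (H1). The quantity $\ell\max E+\ell'\max E'$ equals $6kN+1$ in case I and is at most $6kN+2N/L$ in case II. This gives the second.

Write an integer in $[0,4N)$ in mixed radix, with the nonzero elements of $E$ as place values. The top digit is less than $4L$, and the other $b-1$ digits are less than $L$. The digit sum is at most $(b+3)L\le kL\le\ell-k$. This proves (H2) for $E$. It also proves (H2) for $E'$ in case II, where $\rho=0$. In case I, (H2) for $E'$ follows from $\ell'-k\ge4N+2kN>4N+\rho$.

Finally, in case II every generator is at most $B+B/\ell+8kN\le2B$. ∎

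## 4. Proofs of Theorems A and B

**Proof of Theorem B.** The upper bounds were proved in Section 2. For the lower bounds, apply Corollary 4 with all $L_j=L$.

For part 1, use case I with $B=m$ and $L=\lfloor(m/(20k^2))^{1/(k-2)}\rfloor$. Then $\beta_i\ge L^{k-3}$.

For part 2, use case II with $L=\lfloor(M/(40k^2))^{1/h}\rfloor$ and $B=20k^2L^h$. All generators are at most $2B\le M$, and $\beta_i\ge L^{h-1}$. ∎

**The conjecture of Moscariello and Sammartano.** The conjecture says that, for fixed $k\ge4$ and large $m$, the type is strictly smaller than the general Cohen–Macaulay bound $\mathscr D(k-1,m)$. By its definition (see [MS2, Section 2]), that bound is at least $\binom{k+r-3}{k-2}$, where $r$ is the least integer with $m<\binom{k-1+r}{k-1}$. So it is at least a positive constant times $m^{1-1/(k-1)}$. By Theorem B(1), the type is $O_k(m^{1-1/(k-2)})$, and the conjecture follows.

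**Proof of Theorem A.** By [BGW, Theorem 1.5], $\beta_i(P_n)$ is eventually quasi-polynomial. In the family, $m=O(n^d)$ and $M=O(n^D)$. By Theorem B, the degree is at most $d-d/(k-2)$ and at most $D-D/h$. The degree is an integer, so both upper bounds follow.

For sharpness, let $b$ be as in either case of Corollary 4, and let $\delta\ge1$ be an integer. Put $\varepsilon=\lceil\delta/(b+1)\rceil$. Since $0\le\delta-\varepsilon\le b\varepsilon$, we can choose integers with
$$\delta-\varepsilon=\varepsilon_1+\dots+\varepsilon_b,\qquad0\le\varepsilon_1\le\dots\le\varepsilon_b\le\varepsilon .$$
For $n\ge1$, apply Corollary 4 with
$$L_j=2n^{\varepsilon_j},\qquad B=20k^2LN\,n^{\varepsilon-\varepsilon_b}.$$
Then $B$ has degree $\delta$ in $n$. Since $B/\ell\in\mathbb Z[n]$, we have $A=\ell'B/\ell\in\mathbb Z[n]$. So the generators form a polynomial family, and for $1\le i\le k-1$,
$$\beta_i(P_n)\ge N=2^b\,n^{\delta-\lceil\delta/(b+1)\rceil}.$$

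In case I we have $b+1=k-2$, and the least degree of a generator is $\delta$. In case II we have $b+1=h$, and all generators have degree $\delta$. So both bounds are attained. ∎

## 5. Linear families

We view $P_n$ as the image of a fixed semigroup $Q\subset\mathbb Z^2$. The kernel of $K[Q]\to K[P_n]$ turns out to be isomorphic to a monomial ideal, which is merely translated when $n$ increases by $p$. The resulting mapping cone is an algebraic counterpart of the "double cone" divisor complexes that Vu found for shifted families [Vu].

Fix $n$ satisfying $(\ast)$, and write $a_i=a_i(n)$. Put
$$q_i=(w_i,r_i),\qquad Q=\sum_i\mathbb Z_{\ge0}\,q_i,\qquad\Gamma=\sum_i\mathbb Zq_i,\qquad\Lambda=\mathbb Zq_1+\mathbb Zq_k.$$
The groups $\Gamma$ and $\Lambda$ have indices $g$ and $p$ in $\mathbb Z^2$. So $|\Gamma/\Lambda|=p/g$.

Define linear coordinates $\xi,\eta$ by $v=\xi(v)q_1+\eta(v)q_k$. By Cramer's rule, $\xi(q_i)=d_{ik}/p$ and $\eta(q_i)=d_{1i}/p$. Thus $\xi$ and $\eta$ are nonnegative on $Q$. Since $a_1,a_k>0$, it follows that every $a_i$ is positive.

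Let $\pi_n:\mathbb Z^2\to\mathbb Z$ be given by $\pi_n(w,r)=wn+r$, so that $\pi_n(Q)=P_n$. This map is surjective, its kernel is $\mathbb Z(1,-n)$, and $\pi_n(\Gamma)=\gcd(a_1,\dots,a_k)\mathbb Z$. Comparing indices shows that $e$ is a positive integer and that $\Gamma\cap\ker\pi_n$ is generated by
$$\kappa_n=e\,(1,-n)=\frac ep\,(a_kq_1-a_1q_k).$$
In particular,
$$\xi(\kappa_n)\ge a_k/p,\qquad-\eta(\kappa_n)\ge a_1/p.\tag{6}$$
The gcd of the $a_i$ divides $w_1a_k-w_ka_1=p$. So this gcd, and hence $e$, depends only on $n$ modulo $p$. Therefore
$$\kappa_{n+tp}=\kappa_n+et\,(w_kq_1-w_1q_k).\tag{7}$$

The next lemma uses the zero-sum argument of [KO, Section 3], applied in $\Gamma/\Lambda$.

**Lemma 5.** *Let $v\in\Gamma$.*

1. *If $v\in Q+\mathbb Zq_1$ and $\xi(v)\ge a_k/p$, then $v-q_1\in Q$.*
2. *If $v\in Q+\mathbb Zq_k$ and $\eta(v)\ge a_1/p$, then $v-q_k\in Q$.*
3. *If $\xi(v)\ge a_k/p$ and $\eta(v)\ge a_1/p$, then $v\in Q$.*

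*Proof.* Write $v=\sum z_iq_i$ with integers $z_i$ such that $z_2,\dots,z_{k-1}\ge0$. This is possible because $pq_i\in\Lambda$. In part 1 we may also take $z_k\ge0$, and in part 2 we may also take $z_1\ge0$.

Suppose $z_2+\dots+z_{k-1}\ge p/g$. List these middle summands with multiplicity. By the pigeonhole principle applied to partial sums, some nonempty subsum lies in $\Lambda$. Its coordinates $\xi,\eta$ are nonnegative integers, so we may replace it by copies of $q_1$ and $q_k$. This lowers $z_2+\dots+z_{k-1}$ and lowers neither $z_1$ nor $z_k$.

We may therefore assume $z_2+\dots+z_{k-1}\le p/g-1$. If $\xi(v)\ge a_k/p$, then $(\ast)$ gives
$$pz_1=p\,\xi(v)-\sum_{1<i<k}z_id_{ik}\ \ge\ a_k-\Big(\frac pg-1\Big)\max_{1<i<k}d_{ik}>0.$$
Likewise, $\eta(v)\ge a_1/p$ implies $z_k>0$. All three parts follow. ∎

**Proof of Theorem C.** Write $\chi^v$ for the monomial of $K[\Gamma]$ with exponent $v$, and let $x_i$ act as $\chi^{q_i}$. Define
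$$J_n=(Q+\mathbb Zq_1)\cap(\kappa_n+Q+\mathbb Zq_k).$$
Clearly $J_n+Q\subseteq J_n$. If $v\in J_n$, then $\xi(v)\ge\xi(\kappa_n)$ and $\eta(v-\kappa_n)\ge-\eta(\kappa_n)$. By (6) and parts 1 and 2 of Lemma 5,
$$v-q_1\in Q\quad\text{and}\quad v-\kappa_n-q_k\in Q\qquad\text{for all } v\in J_n.$$
So the span $K[J_n]$ of the $\chi^v$ with $v\in J_n$ is an ideal of $K[Q]$, and there are $R$-linear maps
$$\varphi,\psi:K[J_n]\to K[Q],\qquad\varphi(\chi^v)=\chi^{v-q_1},\qquad\psi(\chi^v)=\chi^{v-\kappa_n-q_k}.$$

*An exact sequence.* We claim that
$$0\longrightarrow K[J_n]\xrightarrow{\ x_1\varphi-x_k\psi\ }K[Q]\xrightarrow{\ \pi_n\ }K[P_n]\longrightarrow0\tag{8}$$
is exact. The first map is multiplication by $1-\chi^{-\kappa_n}$ in the domain $K[\Gamma]$. So it is injective, and its image lies in the kernel of the second map.

That kernel is spanned by the binomials $\chi^v-\chi^{v-c\kappa_n}$ with $c\ge1$ and both exponents in $Q$. For $0<c'<c$, (6) gives
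$$\xi(v-c'\kappa_n)\ge(c-c')\,\xi(\kappa_n)\ge a_k/p,\qquad\eta(v-c'\kappa_n)\ge-c'\eta(\kappa_n)\ge a_1/p.$$
So $v-c'\kappa_n\in Q$ by part 3 of Lemma 5. The binomial is therefore a telescoping sum of terms $\chi^{v'}-\chi^{v'-\kappa_n}$ with $v'\in Q\cap(\kappa_n+Q)\subseteq J_n$. This proves the claim.

*Dependence on $t$.* Condition $(\ast)$ also holds for $n+tp$. By (7),
$$J_{n+tp}=J_n+etw_kq_1.$$
Identify $K[J_n]$ with $K[J_{n+tp}]$ by this translation. By (7) again, the first map in the sequence (8) for $n+tp$ becomes
$$\chi^v\longmapsto\chi^{v+etw_kq_1}-\chi^{v-\kappa_n+etw_1q_k}=\big(x_1^{1+etw_k}\varphi-x_k^{1+etw_1}\psi\big)(\chi^v).$$

*The resolution.* Let $\mathbf F$ and $\mathbf G$ be the minimal $\mathbb Z^2$-graded free resolutions over $R$ of $K[Q]$ and $K[J_n]$. Lift $\varphi$ and $\psi$ to homogeneous chain maps $\mathbf G\to\mathbf F$. The mapping cone of $x_1^{1+etw_k}\varphi-x_k^{1+etw_1}\psi$ is then a free resolution of $K[P_{n+tp}]$, with $i$-th term $\mathbf F_i\oplus\mathbf G_{i-1}$.

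This resolution is homogeneous for the grading $\deg x_i=a_i(n+tp)$ if a basis element of bidegree $v$ is given the degree
$$\pi_{n+tp}(v)\ \text{ in }\mathbf F,\qquad\quad\pi_{n+tp}(v)+etw_k\,a_1(n+tp)\ \text{ in }\mathbf G.\tag{9}$$
All entries of its differentials lie in $(x_1,\dots,x_k)$, so it is minimal.

*Shifted families.* Let all $w_i=1$ and $0=r_1<\dots<r_k=r$. Then $p=r$, and $d_{1i},d_{ik}\le r-1$ for $1<i<k$. So $n>(r-1)^2$ implies $(\ast)$.

For sharpness, let $r\ge3$ and $P_n=\langle n,n+r-1,n+r\rangle$. At $n=(r-1)^2$,
$$P_n=(r-1)\langle r-1,r\rangle+\langle r^2-r+1\rangle.$$
The number $r^2-r+1=(r-1)^2+r$ lies in $\langle r-1,r\rangle$ and is coprime to $r-1$. So $P_n$ is a gluing and a complete intersection, and $\beta_1(P_n)=2$ [He].

The semigroup $P_{n+r}=\langle r^2-r+1,\ r^2,\ r^2+1\rangle$ has three minimal generators, and they are pairwise coprime. By Herzog's classification [He], it is not a complete intersection, and $\beta_1(P_{n+r})=3$. ∎

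Formula (9) extends the description of Betti elements in [KO, Corollary 5.9] to every homological degree. It also gives the numerical invariants.

**Corollary 6.** *Assume $(\ast)$ and $\gcd(a_1(n),\dots,a_k(n))=1$.*

1. *There is a fixed list of $\beta_{k-1}(P_n)$ polynomials in $t$ whose values, for every $t\ge0$, are the pseudo-Frobenius numbers of $P_{n+tp}$. Each has degree at most one or has leading term $gpw_1w_kt^2$, and the second kind occurs. The Frobenius number is the maximum of these values.*
2. *The genus of $P_{n+tp}$ is given by a single quadratic polynomial in $t$, for all $t\ge0$.*

*Proof.* By (1), $\beta_{k-1,s}\ne0$ exactly when $\Delta_s$ is the boundary of the full simplex, and then $\beta_{k-1,s}=1$. This happens exactly when $s$ minus the sum of the generators is a pseudo-Frobenius number.

Now apply (9) to $\mathbf F_{k-1}\oplus\mathbf G_{k-2}$, noting that $e=g$. By (8), $K[J_n]$ is a nonzero ideal of the two-dimensional domain $K[Q]$. Its projective dimension over $R$ is therefore at least $k-2$, so $\mathbf G_{k-2}\ne0$. This proves part 1.

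By (9), the Hilbert series of $K[P_{n+tp}]$ has the form
$$H_t(z)=\frac{\sum_\nu\pm z^{b_\nu(t)}}{\prod_i\big(1-z^{a_i(n+tp)}\big)}$$
for fixed signs and finitely many fixed polynomials $b_\nu\in\mathbb Z[t]$. The genus is the constant term in the Laurent expansion of $(1-\exp u)^{-1}-H_t(\exp u)$ at $u=0$. This constant term is a rational function of $t$ with rational coefficients. It takes integer values at all integers $t\ge0$, so it is a polynomial.

If $f$ is the Frobenius number, the genus lies between $(f+1)/2$ and $f+1$. By part 1, the polynomial is quadratic. ∎
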